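\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,a4}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Horn}{\operatorname{Horn}}

\begin{document}

\title{The multiplicative Horn cone of a causal symmetric space}
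\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Thompson's conjecture for all irreducible non-compactly causal symmetric spaces: products of double cosets in the Olshanski semigroup and sums of orbits in the causal cone are governed by the same polyhedral cone. This cone comes from a Riemannian Horn problem with an extra positive term, and it depends only on a marked root system. The estimate behind the proof also extends the Ginzburg--Weinstein theorem to the causal cone of every Hermitian simple Lie group. Foth and Lamb had proved both statements for $SU(1,1)$.
\end{abstract}

\section{Introduction}

Let $\fg=\fk\oplus\fp$ be a Cartan decomposition of a real simple Lie algebra, with involution $\theta$. Fix $\zeta\in\fp$ such that $\ad\zeta$ has eigenvalues $-1,0,1$. Then $\tau=\theta\circ e^{i\pi\ad\zeta}$ is an involution of $\fg$, and we write $\fg=\fh\oplus\fq$ for its $\pm1$ eigenspaces. Let $G$ be a connected group with finite center and Lie algebra $\fg$, to which $\tau$ lifts. Let $H$ and $K_0$ be the connected subgroups with Lie algebras $\fh$ and $\fh\cap\fk$.

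Up to coverings, the spaces $G/H$ are the irreducible {\em non-compactly causal symmetric spaces} \cite{HO}. Among them are the de Sitter spaces, the spaces $SL(p+q,\R)/SO_0(p,q)$, and the quotients $H_\C/H$ with $H$ simple and Hermitian.

Choose a maximal abelian subspace $\fa\subset\fp$ containing $\zeta$. Its root system $\Sigma$ splits as $\Sigma_{-1}\cup\Sigma_0\cup\Sigma_1$ according to the value at $\zeta$. We order $\fa^*$ lexicographically, the first coordinate being this value, and we put
$$
\fc=\{\lambda\in\fa\,;\ \beta(\lambda)>0,\ \forall\beta\in\Sigma_1\},\qquad
\cC=\{\lambda\in\fc\,;\ \alpha(\lambda)\geq0,\ \forall\alpha\in\Sigma_0^+\}.
$$
The {\em causal cone} is $\bC=\Ad(H)\fc$ and the {\em Olshanski semigroup} is $S=\exp(\bC)H$. The chamber $\cC$ parametrizes both the $H$-orbits in $\bC$ and the double cosets of $H$ in $S$. We want to determine
$$
\Horn_\times(G/H)=\{(\lambda_1,\lambda_2,\mu)\in\cC^3\,;\ e^{\mu}\in He^{\lambda_1}He^{\lambda_2}H\},
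$$
which is the set of side lengths of the timelike triangles of $G/H$. In this setting, {\em Thompson's conjecture} says that it coincides with
$$
\Horn_+(G/H)=\{(\lambda_1,\lambda_2,\mu)\in\cC^3\,;\ \mu\in\Ad(H)\lambda_1+\Ad(H)\lambda_2\}.
$$

\begin{exam}
For the de Sitter plane, $\cC=(0,\infty)$. Two consecutive timelike sides making a hyperbolic angle $r$ give
$\cosh\mu=\cosh\lambda_1\cosh\lambda_2+\sinh\lambda_1\sinh\lambda_2\cosh r$.
So $\Horn_\times$ is defined by $\mu\geq\lambda_1+\lambda_2$, as in Minkowski space.
\end{exam}

Here is what was known before.
\begin{itemize}
\item For Riemannian symmetric spaces, the conjecture concerns singular values of products. It was proved by A. Klyachko \cite{Klyachko} for complex matrices, by A. Alekseev, E. Meinrenken and C. Woodward \cite{AMW} for quasi-split groups, and by M. Kapovich, B. Leeb and J. Millson \cite{KLM1} in general; see also \cite{EL}.
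\item For the spaces $H_\C/H$, the additive cone is the holomorphic Horn cone $\Horn_{\rm hol}(H)$. After convexity results of A. Weinstein \cite{Weinstein}, it was described by P.-E. Paradan \cite{P1,P2,P3}.
\item K.-H. Neeb \cite{Neeb}, and J. Hilgert and K.-H. Neeb \cite{HN}, proved analogues of Kostant's non-linear convexity theorem for $S$. These concern a single double coset.
\item P. Foth and M. Lamb \cite{FL} proved Thompson's conjecture for $SL(2,\C)/SU(1,1)$, together with a Ginzburg--Weinstein theorem for $SU(1,1)$. Lamb's thesis \cite{Lamb} takes up the latter problem for $SU(p,q)$ and obtains partial results.
\end{itemize}
We know of no earlier proof of either statement in higher rank, even for $H=SU(2,1)$ or $H=Sp(4,\R)$.

Our guide is Paradan's note \cite{P3} on symplectic eigenvalues. There the non-compact directions of the orbits contribute only a positive semidefinite term, so that the problem becomes the compact Horn problem for $M_3\geq M_1+M_2$. We show that the same mechanism governs products, in every causal space. To describe the positive term, let $\gamma_1$ be the largest root of $\Sigma_1$, and let $\gamma_{j+1}$ be the largest root of $\Sigma_1$ orthogonal to $\gamma_1,\ldots,\gamma_j$. The process stops after $r$ steps.

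\begin{theo}\label{theo:main}
For $\lambda_1,\lambda_2,\mu\in\cC$, the following conditions are equivalent:
\begin{enumerate}
\item $e^{\mu}\in He^{\lambda_1}He^{\lambda_2}H$,
\item $\mu\in\Ad(H)\lambda_1+\Ad(H)\lambda_2$,
\item $\mu\in\Ad(K_0)\lambda_1+\Ad(K_0)\lambda_2+\Ad(K_0)\big(\sum_j t_j\gamma_j^\vee\big)$ for some $t_1,\ldots,t_r\geq0$.
\end{enumerate}
\end{theo}

When $\fg$ is complex, the equivalence of 2 and 3 is due to Paradan \cite{P1}. Our proof is different and covers all real forms.

For $I=\{i_1<\cdots<i_k\}\subset\{1,\ldots,n\}$ and $x\in\R^n$, write $|x|_I=\sum_{i\in I}x_i$ and $|x|=\sum_i x_i$. Attach to $I$ the partition with parts $n-k+a-i_a$, $1\leq a\leq k$. Let $c_{IJ}^K$ be the Littlewood--Richardson coefficient of the partitions attached to three subsets of the same size.

\begin{coro}\label{coro:main}
\begin{enumerate}
\item The cone $\Horn_\times(G/H)$ depends only on $(\Sigma,\zeta)$. It equals $\Horn_{\rm hol}(H')$, where $H'$ is the Hermitian group with root system $\Sigma$ and positive non-compact roots $\Sigma_1$. In particular it is cut out of $\cC^3$ by finitely many linear inequalities.
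\item Suppose that $\Sigma$ has type $C_n$, so that $\cC=\{x_1\geq\cdots\geq x_n>0\}$. Then $(x,y,z)\in\cC^3$ lies in $\Horn_\times(G/H)$ if and only if
\begin{equation}\label{eq:horn}
|x|+|y|\leq|z|,\qquad\text{and}\qquad |x|_I+|y|_J\leq|z|_K\ \text{ whenever }\ c_{IJ}^K=1.
\end{equation}
\end{enumerate}
\end{coro}

The first point applies, for instance, to Potapov's $J$-expansive matrices over $\R$, $\C$ or $\mathbb{H}$. Their products obey the recursive inequalities found in \cite{P2} for $U(p,q)$.

The second point applies to $Sp(2n,\C)/Sp(2n,\R)$. Let $X_q$ be the Hamiltonian matrix of a quadratic form $q$ on $\R^{2n}$. For positive definite $q_1,q_2$, the relation
$$
e^{iX_{q_1}/2}\,e^{iX_{q_2}}\,e^{iX_{q_1}/2}=e^{iX_{q_3}}
$$
defines a positive definite form $q_3$. This is the composition law of Gaussian operators in the oscillator semigroup \cite{Howe}. The possible symplectic spectra of $(q_1,q_2,q_3)$ are exactly the solutions of (\ref{eq:horn}).

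Our second theorem extends the result of V. Ginzburg and A. Weinstein \cite{GW} for compact groups. Let $A=\exp\fa$, and let $N$ be the subgroup whose Lie algebra $\fn$ is the sum of the {\em negative} root spaces. When $\fg$ is complex, $H$ is a Hermitian real form of $G$, the space $\fq$ is identified with $\fh^*$, and $H^*=NA$ is the dual Poisson Lie group of $H$.

\begin{theo}\label{theo:GW}
Suppose that $\fg$ is complex. There is a Poisson diffeomorphism from $\bC\subset\fh^*$ onto the open subset $H^*\cap S$ of $H^*$. For each $\lambda\in\cC$, it sends $\Ad(H)\lambda$ onto the dressing orbit $H^*\cap He^\lambda H$.
\end{theo}

\section{The causal cone and its semigroup}\label{sec:cone}

Let $B$ be the Killing form of the real Lie algebra $\fg$, and put $\|X\|^2=-B(X,\theta X)$. Let $\fg_{-1},\fg_0,\fg_1$ be the eigenspaces of $\ad\zeta$. We denote by $\fk_0,\fp_0$ the intersections of $\fk,\fp$ with $\fg_0$, and by $\fk_1,\fp_1$ their intersections with $\fg_{-1}\oplus\fg_1$. We have orthogonal decompositions
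$$
\fh=\fk_0\oplus\fp_1,\qquad \fq=\fp_0\oplus\fk_1 .
$$
The compact group $K_0$ fixes $\zeta$, and $H=\exp(\fp_1)K_0$ is a Cartan decomposition. The following classical result is the only one we need about $\bC$ and $S$.

\begin{theo}[\cite{Olshanski,Lawson,HO}]\label{theo:polar}
The set $\bC$ is an open convex cone in $\fq$. The set $S$ is an open subsemigroup of $G$, and $(X,u)\mapsto e^Xu$ is a diffeomorphism $\bC\times H\to S$.
\end{theo}

For $X$ in $\bC$ or in $\fp$, the operator $\ad X$ is diagonalizable over $\R$. Hence each of the relations $e^{\ad X}\xi=\xi$ and $\sinh(\ad X)\xi=0$ implies $[X,\xi]=0$. In particular,
\begin{equation}\label{eq:commute}
Y\in\fp_1,\quad \xi\in\fp_0,\quad e^{\ad Y}\xi\in\fp_0\quad\Longrightarrow\quad[Y,\xi]=0,
\end{equation}
since $\sinh(\ad Y)\xi$ is the $\fk$-component of $e^{\ad Y}\xi$.

\begin{lem}\label{lem:cone}
\begin{enumerate}
\item The set $\bC_0=\bC\cap\fp_0$ equals $\Ad(K_0)\fc$, and $(Y,Z)\mapsto e^{\ad Y}Z$ is a diffeomorphism $\fp_1\times\bC_0\to\bC$. The resulting retraction $\varrho:\bC\to\bC_0$ is homogeneous of degree one. At a point of $\bC_0$, its differential is the orthogonal projection $\fq\to\fp_0$.
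\item There is $c>0$ such that $\|X\|\leq c\,B(\zeta,X)$ for all $X\in\bC$.
\item For $Y\in\fp_1$, we have $B(\zeta,e^{\ad Y}\zeta)\geq\|\zeta\|^2+\frac12\|Y\|^2$. For $\lambda\in\fc$, the positive function $g\mapsto B(\zeta,\Ad(g)\lambda)$ is proper on $H$.
\end{enumerate}
\end{lem}

{\em Proof:} Let $Z\in\Ad(K_0)\fc$. Then $\ad Z$ is invertible on $\fg_{\pm1}$, so it maps $\fp_1$ bijectively onto $\fk_1$. By (\ref{eq:commute}), an element of $H$ that sends $Z$ into $\fp_0$ belongs to $K_0$. It follows that $\bC_0=\Ad(K_0)\fc$ and that the equivariant map $H\times_{K_0}\bC_0\to\bC$ is bijective. Its differential at $[1,Z]$ is the isomorphism $(Y,V)\mapsto[Y,Z]+V$ from $\fp_1\oplus\fp_0$ to $\fk_1\oplus\fp_0$. This gives the first point.

For $\lambda\in\fc$, we have $B(\zeta,\lambda)=2\sum_{\beta\in\Sigma_1}(\dim\fg_\beta)|\beta(\lambda)|$. The right side is a norm on $\fa$, because $\Sigma_1$ spans $\fa^*$. So the second point holds on $\bC_0$. A general $X\in\bC$ is a sum $X'+X''$ with $X'\in\fp_0$ and $X''\in\fk_1$. The convex cone $\bC$ is stable under $-\theta$, so $X'\in\bC_0$. We conclude with $\|X'\|^2-\|X''\|^2=B(X,X)>0$.

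The operator $\ad Y$ is symmetric and $\|[Y,\zeta]\|=\|Y\|$. Expanding $B(\zeta,\cosh(\ad Y)\zeta)$ gives the inequality in the last point. Finally, choose $\varepsilon>0$ with $\lambda-\varepsilon\zeta\in\fc$. Then $B(\zeta,\Ad(g)\lambda)\geq\varepsilon B(\zeta,e^{\ad Y}\zeta)$ for $g\in e^YK_0$. $\Box$

\medskip

We now construct a time function on $S$. The involution $\tau$ exchanges opposite root spaces, and the centralizer of $\fa$ lies in $\fk_0\oplus\fa$. Hence $\fg=\fn\oplus\fa\oplus\fh$, and multiplication is a diffeomorphism from $N\times A\times H$ onto an open subset of $G$. On this subset we put
$$
T(nau)=B(\zeta,\log a).
$$
Note that $T(bgu)=T(b)+T(g)$ for $b\in NA$ and $u\in H$. Put also $\ell(y)=c^{-2}\log(1+c^2y)$.

The inclusion in the next lemma is classical \cite{HO}. What matters for us is that the lower bound does not depend on $t$. The proof uses the factorization method for the Toda flow \cite{Symes}.

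\begin{lem}\label{lem:time}
We have $S\subset NAH$. For $X\in\bC$, set $T_t(X)=t^{-1}T(e^{tX})$ if $t>0$, and $T_0(X)=B(\zeta,X)$. Then
$$
\ell(B(\zeta,X))\leq T_t(X)\leq B(\zeta,X),\qquad 0\leq t\leq1 .
$$
\end{lem}

{\em Proof:} Let $\pr:\fg\to\fh$ be the projection along $\fn\oplus\fa$. The solution of
$$
\dot X(s)=[\pr X(s),X(s)],\qquad X(0)=X,
$$
stays in the closed orbit $\Ad(H)X$. Put $y(s)=B(\zeta,X(s))$.

An element $V\in\fq$ can be written $V_\fa+V_+-\tau V_+$, with $V_\fa\in\fa$ and $V_+\in\tau\fn$. Then $\pr V=V_++\tau V_+$, so $[\zeta,\pr V]$ is the $\fk_1$-component $V''$ of $V$. Therefore $\dot y=B([\zeta,\pr X],X)=-\|X''\|^2$, and Lemma \ref{lem:cone} gives
$$
-c^2y^2\leq\dot y\leq0 .
$$
Thus $X(s)$ is bounded and exists for all $s\geq0$, and
\begin{equation}\label{eq:y}
\frac{y(0)}{1+c^2y(0)s}\leq y(s)\leq y(0).
\end{equation}

Define paths $u(s)\in H$ and $b(s)\in NA$, starting at $1$, by $\dot uu^{-1}=\pr X(s)$ and $b^{-1}\dot b=X(s)-\pr X(s)$. Then $X(s)=\Ad(u(s))X$, so the left logarithmic derivative of $bu$ is the constant $X$. Hence $e^{sX}=b(s)u(s)$, which proves the inclusion.

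Since $\zeta$ is orthogonal to $\fn$ and $\fh$, we have $\frac{d}{ds}T(e^{sX})=y(s)$. Integrating (\ref{eq:y}) gives $\ell(ty(0))\leq T(e^{tX})\leq ty(0)$. It remains to note that $\ell(ty)\geq t\,\ell(y)$ by concavity, and that $\ell(y)\leq y$. $\Box$

\medskip

Let $\cV\subset\fq$ be the union of $\bC$ and of a small open ball around $0$. The relation
$$
e^Z=b(Z)\,u(Z),\qquad b(Z)\in NA,\quad u(Z)\in H,
$$
defines smooth maps $b$ and $u$ on this star-shaped open set.

\section{Deformation results}\label{sec:deform}

We will pass from condition 1 to condition 3 of Theorem \ref{theo:main} through two deformations. The first flattens $G/H$, and the second pushes both orbits to infinity along $\zeta$. The next lemma shows that the image does not move. It combines F. Kirwan's use of the distance to a moment image \cite{Kirwan} with J. Danskin's rule for differentiating a minimum \cite{Danskin}.

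We let $H$ act on $H^2$ by diagonal left translations.

\begin{lem}\label{lem:rigid}
Let $\delta\in\fp_0$, and let $\Psi_t:H^2\to\bC$, $0\leq t\leq t_1$, be a continuous family of equivariant maps, smooth in $(t,g)$ for $t>0$. Assume that
\begin{enumerate}
\item the map $[0,t_1]\times H^2\to\fq$, $(t,g)\mapsto\Psi_t(g)$, is proper,
\item if $t>0$, $\xi\in\fp_0$, and $g$ is a critical point of $B(\xi,\Psi_t)$, then $B(\xi,\partial_t\Psi_t(g))=B(\xi,\delta)$.
\end{enumerate}
Then the closed set $\Delta_t=(\Psi_t(H^2)\cap\fp_0)-t\delta$ does not depend on $t$.
\end{lem}

{\em Proof:} Fix $\mu\in\fp_0$ and put $f(t,g)=\|\varrho(\Psi_t(g))-t\delta-\mu\|^2$. By equivariance, the image of $\varrho\circ\Psi_t$ is $\Psi_t(H^2)\cap\fp_0$. So $m(t)=\inf_gf(t,g)$ is the squared distance from $\mu$ to $\Delta_t$. This infimum is attained at a point $g_t$ such that $\Psi_t(g_t)\in\fp_0$.

The function $m(t)\leq f(t,1)$ is bounded. By properness, all the $g_t$ lie in one compact set. Thus $m(t)$ is the minimum of $f(t,\cdot)$ over a fixed compact set, and $m$ is continuous.

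Let $0<t<t_1$ and $\xi=\Psi_t(g_t)-t\delta-\mu$. By Lemma \ref{lem:cone}, the differential of $f$ at $(t,g_t)$ is $2B(\xi,d\Psi-\delta\,dt)$. Since $g_t$ minimizes $f(t,\cdot)$, it is a critical point of $B(\xi,\Psi_t)$. The second assumption gives $\partial_tf(t,g_t)=0$. Hence
$$
m(t')\leq f(t',g_t)=m(t)+o(|t'-t|).
$$
A continuous function with this property at each interior point is both non-increasing and non-decreasing. So the distance from any $\mu$ to $\Delta_t$ is independent of $t$. $\Box$

\medskip

From now on we fix $\lambda_1,\lambda_2\in\cC$, and we set
$$
\Delta=(\Ad(H)\lambda_1+\Ad(H)\lambda_2)\cap\fp_0 .
$$

\begin{prop}\label{prop:thompson}
An element $\mu\in\cC$ satisfies $e^\mu\in He^{\lambda_1}He^{\lambda_2}H$ if and only if $\mu\in\Delta$.
\end{prop}

{\em Proof:} For $g=(g_1,g_2)\in H^2$, put $X_k=\Ad(g_k)\lambda_k$. For $0<t\leq1$, Theorem \ref{theo:polar} allows us to define $\Psi_t(g)\in\bC$ by $e^{tX_1}e^{tX_2}\in e^{t\Psi_t(g)}H$. Multiplying each side by the inverse of its image under $\tau$, we get
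\begin{equation}\label{eq:sandwich}
e^{2t\Psi_t(g)}=e^{tX_1}e^{2tX_2}e^{tX_1}.
\end{equation}
By the Campbell--Hausdorff formula, this equivariant family extends continuously by $\Psi_0(g)=X_1+X_2$. The condition $e^\mu\in He^{\lambda_1}He^{\lambda_2}H$ means that $\mu\in\Psi_1(H^2)$. So it is enough to check the assumptions of Lemma \ref{lem:rigid} with $\delta=0$.

{\em Properness.} Put $X_2'=\Ad(u(tX_1))X_2$. We have $e^{tX_1}e^{tX_2}\in b(tX_1)e^{tX_2'}H$, so that $T_t(\Psi_t(g))=T_t(X_1)+T_t(X_2')$. Lemma \ref{lem:time} gives
$$
B(\zeta,\Psi_t(g))\geq\ell(B(\zeta,X_1))+\ell(B(\zeta,X_2')),\qquad 0\leq t\leq 1 .
$$
Suppose that $\Psi_t(g)$ stays bounded. By Lemma \ref{lem:cone}, $g_1$ and $u(tX_1)g_2$ stay in compact sets. Then so does $u(tX_1)$, and therefore so does $g_2$.

{\em Critical points.} We start with an identity. Let $w(s)=e^{Z(s)}v(s)$ be a path in $S$, with $Z(s)\in\bC$ and $v(s)\in H$. With $x=\ad Z$, we have $\dot ww^{-1}=\frac{e^x-1}{x}\dot Z+e^x(\dot vv^{-1})$. If $\xi\in\fq$ commutes with $Z(s)$, it follows that
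\begin{equation}\label{eq:variation}
B(\xi,\dot Z(s))=B(\xi,\dot w(s)w(s)^{-1}).
\end{equation}

Let now $t>0$, and let $g$ be a critical point of $B(\xi,\Psi_t)$. Put $Z=\Psi_t(g)$. By equivariance, $B(\xi,[Y,Z])=0$ for all $Y\in\fh$. The bracket $[Z,\xi]$ lies in $\fh$, where $B$ is non-degenerate, so $[Z,\xi]=0$.

Next, replace $g_2$ by $e^{sY}g_2$ with $Y\in\fh$. The path $w(s)=e^{tX_1}e^{sY}e^{tX_2}e^{-sY}$ satisfies
$$
\dot w(0)w(0)^{-1}=\Ad(e^{tX_1})Y-\Ad(w(0))Y .
$$
The last term is orthogonal to $\xi$, because $w(0)\in e^{tZ}H$. By (\ref{eq:variation}), $\Ad(e^{-tX_1})\xi$ is orthogonal to $\fh$. Its $\fh$-component $-\sinh(t\ad X_1)\xi$ therefore vanishes, and $[X_1,\xi]=0$. Then (\ref{eq:sandwich}) shows that $[X_2,\xi]=0$.

Using (\ref{eq:sandwich}) again, we see that $\xi$ commutes with $\Psi_s(g)$ for every $s\in(0,1]$. Formula (\ref{eq:variation}) for the path $e^{sX_1}e^{sX_2}$ gives
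$$
\frac{d}{ds}B(\xi,s\Psi_s(g))=B(\xi,X_1+X_2).
$$
Hence $B(\xi,\Psi_s(g))=B(\xi,X_1+X_2)$ is independent of $s$, as required. $\Box$

\medskip

The positive term appears in the second deformation. For $Y\in\fp_1$, we put
$$
\phi(Y)=[Y,[Y,\zeta]]\in\fp_0 .
$$
This quadratic map plays the part of the moment map of $\fp^+$ in \cite{P3}.

\begin{prop}\label{prop:slack}
We have $\Delta=\Ad(K_0)\lambda_1+\Ad(K_0)\lambda_2+\phi(\fp_1)$.
\end{prop}

{\em Proof:} For $t\geq0$, we now set
$$
\Psi_t(g)=\Ad(g_1)(\lambda_1+t\zeta)+\Ad(g_2)(\lambda_2+t\zeta).
$$
Let us check the assumptions of Lemma \ref{lem:rigid} on any interval $[0,t_1]$, with $\delta=2\zeta$. Properness follows from Lemma \ref{lem:cone}.

Let $g$ be a critical point of $B(\xi,\Psi_t)$. Varying $g_k$, we find that $\xi$ commutes with $\Ad(g_k)(\lambda_k+t\zeta)$. The centralizer of an element of $\fc$ is contained in $\fg_0$, so $\Ad(g_k^{-1})\xi\in\fg_0\cap\fq=\fp_0$. If $g_k\in e^{Y_k}K_0$, then (\ref{eq:commute}) gives $[Y_k,\xi]=0$. Hence $B(\xi,\Ad(g_k)\zeta)=B(\xi,\zeta)$, which is the second assumption. We conclude that
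\begin{equation}\label{eq:shift}
\Psi_t(H^2)\cap\fp_0=\Delta+2t\zeta,\qquad\forall t\geq0 .
\end{equation}

We now let $t$ tend to infinity. The points of $\Psi_t(H^2)$ are the sums
$$
P=\sum_{k=1}^2e^{\ad U_k/\sqrt t}(Z_k+t\zeta),\qquad U_k\in\fp_1,\quad Z_k\in\Ad(K_0)\lambda_k .
$$
When $U_1,U_2$ stay bounded, we have
\begin{equation}\label{eq:expand}
P=2t\zeta+\sqrt t\,[U_1+U_2,\zeta]+Z_1+Z_2+\tfrac12\phi(U_1)+\tfrac12\phi(U_2)+O(t^{-1/2}).
\end{equation}

Let $\mu\in\Delta$. By (\ref{eq:shift}), $\mu+2t\zeta$ is such a sum $P$ for every $t>0$. Pairing with $\zeta$ and using Lemma \ref{lem:cone}, we get $\|U_1\|^2+\|U_2\|^2\leq2B(\zeta,\mu)$. So (\ref{eq:expand}) applies, and its $\fk_1$-component shows that $U_1+U_2\to0$. Along a subsequence, $Z_1$, $Z_2$ and $U_1$ converge. In the limit we obtain $\mu=Z_1+Z_2+\phi(U_1)$.

Conversely, let $\mu=Z_1+Z_2+\phi(U)$, and take $U_1=U$ and $U_2=-U$. Then $P=2t\zeta+\mu+O(t^{-1/2})$. For large $t$, the point $2t\zeta+\mu$ lies in $\bC_0$ and is fixed by $\varrho$. By homogeneity, $d\varrho$ is bounded on a conic neighborhood of $\zeta$. Thus $\varrho(P)-2t\zeta$ tends to $\mu$. These points belong to the closed set $\Delta$ by (\ref{eq:shift}), so $\mu\in\Delta$. $\Box$

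\medskip

The image of $\phi$ is given by Harish-Chandra's argument on strongly orthogonal roots. We include it because the root spaces need not be lines.

\begin{lem}\label{lem:cascade}
We have $\phi(\fp_1)=\Ad(K_0)\{\sum_jt_j\gamma_j^\vee\,;\ t_j\geq0\}$.
\end{lem}

{\em Proof:} Every $Y\in\fp_1$ is of the form $E-\theta E$ with $E\in\fg_1$, and then $\phi(Y)=-2[E,\theta E]$. The sum of two roots of $\Sigma_1$ is never a root. If they are orthogonal, neither is their difference.

Choose non-zero vectors $E_j\in\fg_{\gamma_j}$ and put $Y_j=E_j-\theta E_j$. The $Y_j$ commute, and $\phi(\sum_js_jY_j)=\sum_js_j^2c_j\gamma_j^\vee$ with constants $c_j>0$. The map $\phi$ is $K_0$-equivariant, and $K_0$ conjugates any element of $\fp_1$ into any maximal abelian subspace of $\fp_1$. So it suffices to show that the $Y_j$ span such a subspace.

Let $Y=E-\theta E$ commute with all the $Y_j$ and be orthogonal to them. Write $E=\sum_{\beta\in\Sigma_1}E_\beta$. Suppose that the roots occurring in $E$ are orthogonal to $\gamma_1,\ldots,\gamma_{j-1}$, so that they are all $\leq\gamma_j$. In the relation
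$$
[E_j,\theta E]+[\theta E_j,E]=-[Y_j,Y]=0,
$$
the first bracket has weights $\geq0$ and the second has weights $\leq0$. Hence $[\theta E_j,E_\beta]=0$ for $\beta\neq\gamma_j$.

For $\beta=\gamma_j$, the bracket $[\theta E_j,E_\beta]$ centralizes $\fa$. It is orthogonal to $\fa$, because $E_\beta\perp E_j$. It is therefore fixed by $\theta$, that is, equal to $[E_j,\theta E_\beta]$. So it vanishes as well.

Each $E_\beta$ now commutes with $E_j$ and $\theta E_j$, hence with $\gamma_j^\vee$. Thus the roots occurring in $E$ are also orthogonal to $\gamma_j$. After $r$ steps we find that $E=0$. $\Box$

\medskip

Propositions \ref{prop:thompson} and \ref{prop:slack}, with Lemma \ref{lem:cascade}, prove Theorem \ref{theo:main}.

\begin{rem}
By induction, the equivalence of conditions 1 and 2 extends to any number of factors. It also gives an exponential formula. For $X_1,X_2\in\bC$, there are $g_1,g_2\in H$ such that
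$$
e^{X_1/2}e^{X_2}e^{X_1/2}=e^{\Ad(g_1)X_1+\Ad(g_2)X_2}.
$$
\end{rem}

Condition 3 involves only the compact group $K_0$. Two known results therefore apply to it.

\begin{theo}[\cite{KLM1,KLM2}]\label{theo:KLM}
Let $\fk_0\oplus\fp_0$ be a Cartan decomposition of a real reductive Lie algebra, and let $\fa\subset\fp_0$ be maximal abelian. The set of $(\xi_1,\ldots,\xi_m)\in\fa^m$ such that $0\in\sum_k\Ad(K_0)\xi_k$ depends only on the action of the Weyl group on $\fa$.
\end{theo}

\begin{theo}[\cite{Friedland,Fulton}]\label{theo:FF}
Let $x,y,z\in\R^n$ be non-increasing. There are Hermitian matrices $M_1,M_2,M_3$ with these spectra, and with $M_3-M_1-M_2$ positive semidefinite, exactly when (\ref{eq:horn}) holds.
\end{theo}

{\em Proof of Corollary \ref{coro:main}:} The roots $\gamma_j$ and the Weyl group of $\fg_0$ are read off from $(\Sigma,\zeta)$. By Theorem \ref{theo:KLM}, condition 3 depends only on this pair.

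The irreducible system $\Sigma$ is reduced. Indeed, in type $BC$ all the coefficients of the highest root equal $2$, so it cannot take the value $1$ at $\zeta$. We may thus replace $\fg$ by the complex simple Lie algebra with root system $\Sigma$. Then $\fh$ is a Hermitian real form, $\fq=i\fh$, and condition 2 is the definition of $\Horn_{\rm hol}(H')$. Paradan proved that this set is the intersection of $\cC^3$ with a polyhedral cone, whose inequalities are given by Schubert calculus; see \cite{P1} and \cite[\S2]{P2}.

In type $C_n$, we take $\fg=\mathfrak{sp}(2n,\C)$. Then $K_0=U(n)$ acts on the space $\fp_0$ of Hermitian matrices, and $\gamma_j=2\epsilon_j$ for $1\leq j\leq n$. The positive term in condition 3 runs over all positive semidefinite matrices, and we conclude with Theorem \ref{theo:FF}. $\Box$

\section{The dual Poisson Lie group}\label{sec:GW}

In this section $\fg$ is complex, and $\langle\,,\rangle$ is the imaginary part of its complex Killing form. The subalgebras $\fh$ and $\fn\oplus\fa$ are isotropic and complementary, and $\langle\,,\rangle$ identifies $\fq$ with $\fh^*$.

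An element $Y\in\fh$ defines a vector field $Y^*$ on $\fq$, by $Y^*(Z)=[Y,Z]$. It also defines a dressing vector field $Y^*$ on $H^*=NA$, which we view as an open subset of $G/H$. The symplectic leaves of $\fq$ and of $H^*$ are the orbits of these vector fields. Up to a common choice of sign, their symplectic forms are determined by \cite{LW}
$$
\iota(Y^*)\omega_0=-\langle dZ,Y\rangle\quad\text{on }\fq,\qquad\quad
\iota(Y^*)\omega=-\langle db\,b^{-1},Y\rangle\quad\text{on }H^* .
$$
By Theorem \ref{theo:polar} and Lemma \ref{lem:time}, the map $b$ is an $H$-equivariant diffeomorphism from $\bC$ onto $H^*\cap S$.

The next lemma and the Moser argument that follows it come from the work of Alekseev, Malkin, Meinrenken and Woodward \cite{AMM,AMW,AM}. For non-compact $H$, the difficulty is to show that the Moser flow is complete. This is what Lemma \ref{lem:time} provides.

\begin{lem}\label{lem:sigma}
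There is a closed $2$-form $\sigma$ on $\cV$, invariant under the circle $\exp(i\R\zeta)$, such that $\iota(Y^*)\sigma=\langle dZ-db\,b^{-1},Y\rangle$ for all $Y\in\fh$.
\end{lem}

{\em Proof:} On $\cV$, put $x=\ad Z$, $\alpha=b^{-1}db$ and $\beta=du\,u^{-1}$. Let $\Theta^L=\frac{1-e^{-x}}{x}dZ$ and $\Theta^R=\frac{e^x-1}{x}dZ$ be the pull-backs of the Maurer--Cartan forms under $\exp$. Since $e^Z=bu$,
$$
\alpha+\beta=\Ad(b^{-1})\Theta^R=\Ad(u)\Theta^L,\qquad(\alpha+\beta)(Y^*)=\Ad(b^{-1})Y-\Ad(u)Y .
$$
We define $\sigma=\chi+\varpi$, where
$$
\chi(V,V')=\tfrac12\langle\alpha(V),\beta(V')\rangle-\tfrac12\langle\alpha(V'),\beta(V)\rangle,\qquad
\varpi(V,V')=\Big\langle\frac{\sinh x-x}{x^2}V,V'\Big\rangle .
$$
This form is invariant under $\exp(i\R\zeta)$, which normalizes $NA$ and $H$.

The forms $\alpha$ and $\beta$ take values in isotropic subalgebras, so
$$
\langle\alpha(Y^*),\beta\rangle=\langle\Theta^R-db\,b^{-1},Y\rangle,\qquad
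\langle\alpha,\beta(Y^*)\rangle=\langle db\,b^{-1}-\Theta^L,Y\rangle .
$$
Hence $\iota(Y^*)\chi=\langle\frac{\sinh x}{x}dZ-db\,b^{-1},Y\rangle$. Since $Y^*=-xY$, we also have $\iota(Y^*)\varpi=\langle(1-\frac{\sinh x}{x})dZ,Y\rangle$. The sum is the stated formula.

Let $\eta$ be the closed bi-invariant $3$-form on $G$ given at the identity by $\frac12\langle U,[V,V']\rangle$. Isotropy and the equations $d\alpha=-\frac12[\alpha,\alpha]$, $d\beta=\frac12[\beta,\beta]$ give
$$
\exp^*\eta=\tfrac14\langle[\alpha,\alpha]\wedge\beta\rangle+\tfrac14\langle\alpha\wedge[\beta,\beta]\rangle=-d\chi .
$$
On the other hand, the radial homotopy operator sends $\exp^*\eta$ to
$$
\int_0^1\Big\langle\frac{\cosh(sx)-1}{x}V,V'\Big\rangle ds=\varpi(V,V').
$$
So $d\varpi=\exp^*\eta$, and $\sigma$ is closed. $\Box$

\medskip

{\em Proof of Theorem \ref{theo:GW}:} Let $\Lambda$ be the primitive of $\sigma$ given by the radial homotopy on $\cV$, and let $m_t(Z)=tZ$. The forms
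$$
\Lambda_t=t^{-1}m_t^*\Lambda,\qquad\vartheta^t_Y=t^{-1}m_t^*\langle db\,b^{-1},Y\rangle
$$
on $\bC$ extend smoothly to $t=0$, with $\Lambda_0=0$ and $\vartheta^0_Y=\langle dZ,Y\rangle$. For each $t\in[0,1]$ and $Z\in\bC$, the map $Y\mapsto\vartheta^t_Y$ is an isomorphism from $\fh$ onto $T^*_Z\bC$.

On each orbit in $\bC$, put $\omega_t=\omega_0+d\Lambda_t$. By Lemma \ref{lem:sigma}, we have $\iota(Y^*)\omega_t=-\vartheta^t_Y$. In particular $\omega_1=b^*\omega$.

There is a unique smooth map $(t,Z)\mapsto Y_t(Z)\in\fh$ such that $\dot\Lambda_t=\vartheta^t_{Y_t(Z)}$ at $Z$. The vector field $v_t(Z)=[Y_t(Z),Z]$ is smooth on $\bC$ and tangent to the orbits. On each orbit, $\iota(v_t)\omega_t=-\dot\Lambda_t$. Hence its flow satisfies $\varphi_t^*\omega_t=\omega_0$ as long as it exists.

We claim that $T_t$ is constant along the trajectories. Take $Y_0=2i\zeta$, so that $\langle\,\cdot\,,Y_0\rangle=B(\,\cdot\,,\zeta)$ and $\vartheta^t_{Y_0}=dT_t$. The form $\Lambda$ is invariant under $Y_0^*$. Therefore, on $\cV$,
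$$
d(\iota(Y_0^*)\Lambda)=-\iota(Y_0^*)\sigma=d\big(T(e^Z)-B(\zeta,Z)\big).
$$
Both functions vanish at $0$, so they are equal. Rescaling gives $\iota(Y_0^*)\Lambda_t=T_t-T_0$. It follows that
$$
dT_t(v_t)=\omega_t(v_t,Y_0^*)=-\dot\Lambda_t(Y_0^*)=-\partial_tT_t ,
$$
which proves the claim.

By Lemma \ref{lem:time}, the function $B(\zeta,\cdot)$ is then bounded along each trajectory, forwards and backwards in time. By Lemma \ref{lem:cone}, the trajectory stays in a compact subset of its orbit. So the flow exists on all of $[0,1]$, and $\varphi_1$ is a diffeomorphism of $\bC$.

The diffeomorphism $b\circ\varphi_1:\bC\to H^*\cap S$ maps each leaf $\Ad(H)\lambda$ symplectically onto the leaf $H^*\cap He^\lambda H$. It is therefore a Poisson map. $\Box$

\begin{thebibliography}{99}

\bibitem{AMM} A. Alekseev, A. Malkin, E. Meinrenken, {\em Lie group valued moment maps}, J. Differential Geom. 48 (1998).

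\bibitem{AM} A. Alekseev, E. Meinrenken, {\em Linearization of Poisson Lie group structures}, J. Symplectic Geom. 14 (2016).

\bibitem{AMW} A. Alekseev, E. Meinrenken, C. Woodward, {\em Linearization of Poisson actions and singular values of matrix products}, Ann. Inst. Fourier 51 (2001).

\bibitem{Danskin} J. M. Danskin, {\em The theory of max-min, with applications}, SIAM J. Appl. Math. 14 (1966).

\bibitem{EL} S. Evens, J.-H. Lu, {\em Thompson's conjecture for real semi-simple Lie groups}, arXiv:math/0310098.

\bibitem{FL} P. Foth, M. Lamb, {\em The Poisson geometry of $SU(1,1)$}, arXiv:0911.3612.

\bibitem{Friedland} S. Friedland, {\em Finite and infinite dimensional generalizations of Klyachko's theorem}, Linear Algebra Appl. 319 (2000).

\bibitem{Fulton} W. Fulton, {\em Eigenvalues of majorized Hermitian matrices and Littlewood--Richardson coefficients}, Linear Algebra Appl. 319 (2000).

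\bibitem{GW} V. L. Ginzburg, A. Weinstein, {\em Lie--Poisson structure on some Poisson Lie groups}, J. Amer. Math. Soc. 5 (1992).

\bibitem{HN} J. Hilgert, K.-H. Neeb, {\em Poisson Lie groups and non-linear convexity theorems}, Math. Nachr. 191 (1998).

\bibitem{HO} J. Hilgert, G. \'Olafsson, {\em Causal symmetric spaces: geometry and harmonic analysis}, Academic Press, 1997.

\bibitem{Howe} R. Howe, {\em The oscillator semigroup}, Proc. Sympos. Pure Math. 48 (1988).

\bibitem{KLM1} M. Kapovich, B. Leeb, J. Millson, {\em Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. 81 (2009).

\bibitem{KLM2} M. Kapovich, B. Leeb, J. Millson, {\em Polygons in buildings and their refined side lengths}, Geom. Funct. Anal. 19 (2009).

\bibitem{Kirwan} F. Kirwan, {\em Convexity properties of the moment mapping, III}, Invent. Math. 77 (1984).

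\bibitem{Klyachko} A. Klyachko, {\em Random walks on symmetric spaces and inequalities for matrix spectra}, Linear Algebra Appl. 319 (2000).

\bibitem{Lamb} M. Lamb, {\em Ginzburg--Weinstein isomorphisms for pseudo-unitary groups}, Ph.D. thesis, University of Arizona, 2009.

\bibitem{Lawson} J. D. Lawson, {\em Polar and Ol'shanskii decompositions}, J. Reine Angew. Math. 448 (1994).

\bibitem{LW} J.-H. Lu, A. Weinstein, {\em Poisson Lie groups, dressing transformations, and Bruhat decompositions}, J. Differential Geom. 31 (1990).

\bibitem{Neeb} K.-H. Neeb, {\em A convexity theorem for semisimple symmetric spaces}, Pacific J. Math. 162 (1994).

\bibitem{Olshanski} G. I. Olshanski, {\em Convex cones in symmetric Lie algebras, Lie semigroups, and invariant causal (order) structures on pseudo-Riemannian symmetric spaces}, Soviet Math. Dokl. 26 (1982).

\bibitem{P1} P.-E. Paradan, {\em Horn problem for quasi-hermitian Lie groups}, arXiv:2006.08166.

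\bibitem{P2} P.-E. Paradan, {\em $\Horn(p,q)$}, arXiv:2006.08989.

\bibitem{P3} P.-E. Paradan, {\em The Horn cone associated with symplectic eigenvalues}, arXiv:2202.10260.

\bibitem{Symes} W. W. Symes, {\em The QR algorithm and scattering for the finite nonperiodic Toda lattice}, Physica D 4 (1982).

\bibitem{Weinstein} A. Weinstein, {\em Poisson geometry of discrete series orbits, and momentum convexity for noncompact group actions}, Lett. Math. Phys. 56 (2001).

\end{thebibliography}

\end{document}
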